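\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}

\title[Weyl groupoids and graded Lie superalgebras]
{Weyl groupoids of rank two and graded Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite Weyl groupoids of rank two come from graded Lie
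superalgebras with an invariant form and irreducible simple root spaces. The
field and the dimension are arbitrary. Of the infinitely many irreducible root
systems exactly 8 occur. There are exactly 16 possible sets of weights, and all
of them are projections of classical root systems. In contrast, we show that
every finite root system of a Weyl groupoid comes from a higher braiding, which
proves a conjecture of Cuntz and Ohrmann.

Key words: Lie superalgebra, Nichols algebra, root system, Weyl groupoid
\end{abstract}

\maketitle

\section{Introduction}

Every reduced root system in the sense of Bourbaki belongs to a semisimple Lie
algebra. Lie superalgebras and Nichols algebras require a wider notion, in which
the Weyl group is replaced by a groupoid. Axioms for it were given by
Heckenberger and Yamane \cite{HY}. Cuntz and Heckenberger restated them in terms
of Cartan schemes and classified the finite root systems, first for at most three
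objects \cite{CH1} and later in general \cite{CH4}. In rank at least three there
are a few series and 74 sporadic cases. In rank two there is a root system for
each triangulation of a convex polygon \cite{CH2,CH3}.

It is natural to ask which of these root systems belong to an algebra. For
Nichols algebras the question is raised in \cite[Rem.\,6.2]{CH1} for four root
systems of rank two, and in general in \cite[Question\,1.1]{CL}. Cuntz and
Lentner \cite{CL} realized all root systems of rank greater than three by
restricting classical ones. Their construction shows that one has to allow root
spaces which are arbitrary simple modules. In this generality the classifications
for diagonal type \cite{H} and over groups \cite{HV} do not apply.

In this article we solve the corresponding problem for Lie superalgebras of rank
two. We consider $\ndZ^2$-graded Lie superalgebras $\g$ with a nondegenerate
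invariant form, whose positive and negative parts are each generated by two
simple $\g_0$-modules. We call them \emph{admissible}, see Def.~\ref{de:adm}.
Nothing is assumed about the field, about $\g_0$, or about the dimensions of the
homogeneous components.

\begin{theor}\label{th:main}
Let $\g$ be an admissible Lie superalgebra of rank two, and let $S$ be its set of
nonzero weights. Assume that $S$ spans finitely many, but at least three, lines
through the origin.
\begin{enumerate}
\item Up to $\mathrm{GL}_2(\ndZ)$, the set $S$ is one of the $16$ sets in
Def.~\ref{de:list}. Each of them occurs for a complex simple Lie algebra of type
$A_2$, $E_7$, or $E_8$.
\item The root system of the Weyl groupoid of $\g$ is one of $8$ root systems. It
has $3$, $4$, $5$, $6$, or $8$ positive roots.
\end{enumerate}
\end{theor}

The theorem also holds for Lie algebras in symmetric tensor categories, see
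Rem.~\ref{re:cat}. In higher rank it implies that the largest coefficient $6$ of
the highest root of $E_8$ is a universal bound, see Cor.~\ref{co:six}.

The projections of classical root systems which appear here were studied by
Kostant \cite{Ko}. Dimitrov and Fioresi \cite{DF} axiomatized them with the help
of a Euclidean scalar product and treated rank two, and Cuntz and M\"uhlherr
\cite{CM} treated all ranks. No such scalar product is given in our situation.
Special cases of Thm.~\ref{th:main} are accessible through classifications of the
algebras themselves. These exist for finite-dimensional simple Lie superalgebras
in characteristic zero \cite{Ka}, for finite-dimensional contragredient Lie
superalgebras in positive characteristic \cite{BGL}, and for simple Lie algebras
with a finite grading in characteristic zero or large characteristic \cite{Z}.
We use none of them. Our main tool is Lemma~\ref{le:key}, which writes a root
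space as the bracket of two distant weight spaces. We apply it near the boundary
of $S$.

Cuntz and Ohrmann \cite{CO} attached Weyl groupoids to tensors which generalize
braidings of diagonal type. They conjectured that every finite Weyl groupoid of
rank two arises in this way \cite[Conj.\,3.13]{CO}. In Thm.~\ref{th:higher} we
prove this, in every rank, by a short interpolation argument.

We do not settle the question for Nichols algebras of rank two. There the answer
must be different, see Rem.~\ref{re:nichols}, and we do not know whether the list
is finite.

Throughout, $\ndN=\{1,2,\dots\}$ and $\ndN_0=\ndN\cup\{0\}$.

\section{Graded Lie superalgebras and their Weyl groupoids}

We work over an arbitrary field. Subspaces of a Lie superalgebra are understood
to be compatible with the parity, and subalgebras are generated by taking
brackets. For subspaces $A,B,C$ the Jacobi identity gives
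\begin{equation}\label{eq:jac}
[A,[B,C]]\subset[[A,B],C]+[B,[A,C]].
\end{equation}
In particular, $[A,[B,C]]=[B,[A,C]]$ if $[A,B]=0$.

\begin{defin}\label{de:adm}
Let $\g=\bigoplus_{\ga\in\ndZ^\theta}\g_\ga$ be a graded Lie superalgebra with a
nondegenerate supersymmetric invariant bilinear form, even or odd, such that
$(\g_\s,\g_\tau)=0$ whenever $\s+\tau\ne0$. The elements of
$S=\{\ga\ne0\,|\,\g_\ga\ne0\}$ are called \emph{weights}. Let
$(\be_1,\dots,\be_\theta)$ be a basis of $\ndZ^\theta$ and
$Q=\sum_i\ndN_0\be_i$. We call this basis a \emph{base} if
\begin{enumerate}
\item[(B1)] $S\subset Q\cup-Q$,
\item[(B2)] for both signs, $\bigoplus_{0\ne\ga\in Q}\g_{\pm\ga}$ is generated by
$\g_{\pm\be_1},\dots,\g_{\pm\be_\theta}$,
\item[(B3)] all $\g_{\be_i}$ and $\g_{-\be_i}$ are simple $\g_0$-modules.
\end{enumerate}
We say that $\g$ is \emph{admissible of rank} $\theta$ if the standard basis
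$(\al_1,\dots,\al_\theta)$ is a base.
\end{defin}

Clearly $S=-S$, and the negative of a base is a base. Since the form is invariant
and nondegenerate,
\begin{equation}\label{eq:turn}
[\g_\s,\g_\tau]\ne0\quad\Longleftrightarrow\quad[\g_\s,\g_{-\s-\tau}]\ne0.
\end{equation}

\begin{examp}\label{ex:kostant}
Let $\g$ be a complex simple Lie algebra with its Killing form. Choose $\theta$
simple roots, and grade $\g$ by their coefficients. Then $\g$ is admissible, see
\cite{Ko}. The set $S$ consists of the nonzero projections of the roots.
\end{examp}

The next two statements are Lie analogues of the reflections of Andruskiewitsch,
Heckenberger, and Schneider \cite{AHS}.

\begin{lemma}\label{le:string}
Let $\al,\be$ be distinct members of a base. Put
$\lv=\bigoplus_{k\in\ndZ}\g_{k\al}$, $L_k=\g_{\be+k\al}$, and
$L(\be)=\bigoplus_{k\ge0}L_k$.
\begin{enumerate}
\item $L_{k+1}=[\g_\al,L_k]$ for $k\ge0$. The subalgebra
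$\bigoplus_{\ga\in Q\setminus\ndZ\al}\g_\ga$ is generated by the spaces
$L(\be')$, where $\be'\ne\al$ runs through the base.
\item $L(\be)$ is a simple $\lv$-module.
\item If $c=\max\{k\,|\,L_k\ne0\}$ exists, then $L_c$ is a simple $\g_0$-module,
and $L_k=[\g_{-\al},L_{k+1}]$ for $0\le k<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
To (1). The subalgebra generated by all $(\ad\g_\al)^k\g_{\be'}$ is stable under
$\ad\g_\al$. Its sum with the subalgebra generated by $\g_\al$ is therefore a
subalgebra. Now use (B2) and compare degrees.

To (2). Let $k\ge1$. If $x\in L_k$ commutes with $\g_{-\al}$, then $x$ is
orthogonal to $[\g_{-\al},\g_{-\be-(k-1)\al}]=\g_{-\be-k\al}$, and so $x=0$.
Thus the centralizer of $\g_{-\al}$ in $L(\be)$ is $L_0$. Let $N$ be a nonzero
submodule, and choose $k$ minimal with $N\cap(L_0+\dots+L_k)\ne0$. This
intersection commutes with $\g_{-\al}$, and hence $k=0$. Then $L_0\subset N$ by
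(B3), and $N=L(\be)$ by (1).

To (3). Let $N\subset L_c$ be a nonzero $\g_0$-submodule. The space
$\sum_k(\ad\g_{-\al})^kN$ is stable under $\g_0$ and $\g_{-\al}$. It is also
stable under $\g_\al$, by \eqref{eq:jac} and since $[\g_\al,N]=0$. These three
spaces generate $\lv$. So the sum is $L(\be)$ by (2), and both claims follow.
\end{proof}

\begin{propo}\label{pr:refl}
Let $\theta=2$, let $(\al,\be)$ be a base, and assume that $c$ in
Lemma~\ref{le:string}(3) exists. Then $(-\al,\be+c\al)$ is a base.
\end{propo}

\begin{proof}
By Lemma~\ref{le:string}, the simple modules $\g_{-\al}$ and $\g_{\be+c\al}$
generate the sum of all $\g_\ga$ with $\ga\in-\ndN\al$ or
$\ga\in\ndN\be+\ndZ\al$. The same holds with opposite signs. This gives
(B1)--(B3).
\end{proof}

From now on, unless stated otherwise, let $\g$ be as in Thm.~\ref{th:main}. The
vectors $\be+k\al$ lie on distinct lines, so Prop.~\ref{pr:refl} applies to every
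base. Starting with $\ga_0=-\al_2$ and $\ga_1=\al_1$, we obtain weights $\ga_i$
and numbers $c_i\in\ndN_0$ such that $(\ga_i,-\ga_{i-1})$ is a base and
\begin{equation}\label{eq:rec}
\ga_{i-1}+\ga_{i+1}=c_i\ga_i,\qquad\det(\ga_{i-1},\ga_i)=1
\qquad\text{for all }i\in\ndZ.
\end{equation}
The $\ga_i$ turn counterclockwise, and by (B1) no weight lies strictly between
$\ga_{i-1}$ and $\ga_i$. Hence they complete a half-turn after some number $n$ of
steps, $\ga_{i+n}=-\ga_i$, and $R=\{\ga_i\,|\,i\in\ndZ\}$ is the set of primitive
vectors on the lines spanned by weights. By assumption $n\ge3$, and so $c_i\ge1$
for all $i$.

The bases are the objects of a Cartan scheme, whose Cartan matrices have the
off-diagonal entries $-c_i$ and $-c_{i-1}$. Written in these bases, $R$ is a
finite irreducible root system in the sense of \cite{CH1}. We call its elements
\emph{roots}, and $\ga_{i\pm1}$ the \emph{neighbors} of $\ga_i$. The root system
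is determined by the \emph{characteristic sequence} $(c_1,\dots,c_n)$, which we
read cyclically.

\begin{defin}
For a root $\al=\ga_i$ let
\[
c(\al)=c_i,\quad m(\al)=\sup\{k\,|\,k\al\in S\},\quad
w(\al)=\sup\{\det(\al,\s)\,|\,\s\in S\}.
\]
We call $w(\al)$ the \emph{width} of $\al$.
\end{defin}

Each root $\al$ belongs to a base. Thus $\g_\al$ is simple, and (B2) gives
\begin{equation}\label{eq:mult}
\g_{(k+1)\al}=[\g_\al,\g_{k\al}]\qquad\text{for all }k\in\ndN.
\end{equation}

\section{Rows of weights}

We begin with two general rules. The first one extends (B2) to pairs of roots
which need not form a base.

\begin{lemma}\label{le:path}
Let $\be,\ga$ be roots with $\det(\be,\ga)=\pm1$, and let
$\de\in\ndN\be+\ndN\ga$. Then
\[
\g_\de=[\g_\be,\g_{\de-\be}]+[\g_\ga,\g_{\de-\ga}].
\]
In particular, if $\de\in S$, then $\de-\be\in S$ or $\de-\ga\in S$.
\end{lemma}

\begin{proof}
It suffices to show that $\g_\de$ lies in the subalgebra generated by $\g_\be$
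and $\g_\ga$ for all nonzero $\de\in\ndN_0\be+\ndN_0\ga$. We use induction on the
number of roots in $\ndN\be+\ndN\ga$. If there are none, then \eqref{eq:mult}
gives the claim.

Otherwise write $\be+\ga=a\rho+b\rho'$, where $a,b\in\ndN_0$ and $\rho,\rho'$ are
neighboring roots in $\ndN_0\be+\ndN_0\ga$. Since $\{\rho,\rho'\}\ne\{\be,\ga\}$,
a comparison of coefficients shows that $\be+\ga\in\{\rho,\rho'\}$. Hence
$\be+\ga$ is a root. As $\det(\be,\ga)=\pm1$, parts (1) and (3) of
Lemma~\ref{le:string}, applied to a base containing $\be$ or $-\be$, show that
$\g_{\be+\ga}=[\g_\be,\g_\ga]$. Now apply the induction hypothesis to the pairs
$(\be,\be+\ga)$ and $(\be+\ga,\ga)$.
\end{proof}

\begin{lemma}\label{le:key}
Let $\al$ be a root. If $[\g_\al,\g_\s]\ne0$ and $[\g_{-\al},\g_\tau]\ne0$, then
one of $\tau+\s$ and $\tau-\s-\al$ lies in $S\cup\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:turn}, $[\g_\s,\g_{-\s-\al}]$ is a nonzero $\g_0$-submodule of
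$\g_{-\al}$, and hence it is equal to $\g_{-\al}$. By \eqref{eq:jac}, $\g_\tau$
cannot commute with both $\g_\s$ and $\g_{-\s-\al}$.
\end{proof}

Now fix a base $(\al,\be)$, and write $c,m,w$ for $c(\al),m(\al),w(\al)$. We use
the notation
\[
(\ell,j)=\ell\be+j\al,\qquad\xi_k=(1,k).
\]
The weights with first coordinate $\ell$ form \emph{row} $\ell$ of $\al$. Row $1$
consists of the roots $\xi_0,\dots,\xi_c$, and row $w$ is the top row. Passing to
the base $(-\al,\xi_c)$ replaces $(\ell,j)$ by $(\ell,\ell c-j)$. We refer to
this as the \emph{mirror symmetry}. By (B1), $0\le j\le\ell c$ for all weights
with $\ell>0$.

\begin{lemma}\label{le:low}
The following hold.
\begin{enumerate}
\item $2m\le c+2$. In particular, $S$ is finite.
\item If $2\le j\le c$, then $(2,j)\in S$ or $m\ge j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
To (1). Let $a\al\in S$ with $a\ge2$, and put $k=\min\{a-2,c-1\}$. Apply
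Lemma~\ref{le:path} to $a\al=a\xi_{k+1}+a(-\xi_k)$. It shows that $\xi_{k+1-a}$
or $\xi_{k+a}$ is a weight. Since $k+1-a<0$, we get $k+a\le c$. This forces
$k=a-2$ and $2a\le c+2$.

To (2). Apply Lemma~\ref{le:path} to $\xi_0=j\xi_{j-1}+(j-1)(-\xi_j)$.
\end{proof}

\begin{lemma}\label{le:top}
Suppose that $c\ge2$ and $w\ge2$. Let $(w,l)$ and $(w,r)$, where $l\le r$, be the
first and the last weight in the top row, and let $\de$ be any weight in this
row.
\begin{enumerate}
\item $[\g_\de,\g_{-\xi_k}]\ne0$ for $1\le k\le c-1$.
\item If $[\g_{-\al},\g_\de]=0$, then $[\g_{-\al},\g_{\de-\xi_k}]\ne0$ for
$0\le k\le c-2$.
\item If $[\g_\al,\g_\de]=0$, then $[\g_\al,\g_{\de-\xi_k}]\ne0$ for
$2\le k\le c$.
\item If $[\g_\al,\g_\de]\ne0$, then $r-l\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
To (1). By \eqref{eq:turn} it is enough to show that
$\g_{-\de}=[\g_{-\xi_k},\g_{\xi_k-\de}]$. Write $\de=w\xi_k+b\al$. If $b=0$, this
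is \eqref{eq:mult}. By mirror symmetry we may assume that $b>0$. Then
$-\de=(w+b)(-\xi_k)+b\xi_{k-1}$. The vector $-\de-\xi_{k-1}$ has first coordinate
$-w-1$ and is not a weight. Hence Lemma~\ref{le:path} gives the claim.

To (2). Let $A_k=[\g_\de,\g_{-\xi_k}]\subset\g_{\de-\xi_k}$. Since
$\g_{-\xi_{k+1}}=[\g_{-\al},\g_{-\xi_k}]$ and $\g_\de$ commutes with $\g_{-\al}$,
we have $[\g_{-\al},A_k]=A_{k+1}$. For $0\le k\le c-2$ this is nonzero by (1).
Part (3) is the mirror image of (2).

To (4). Both $\de$ and $\de+\al$ are weights, which settles the case $m=1$. If
$m\ge2$, then $[\g_{-\al},\g_{m\al}]\ne0$ by \eqref{eq:mult} and \eqref{eq:turn}.
Lemma~\ref{le:key} with $\s=\de$ and $\tau=m\al$ shows that $\de+m\al$ or
$(\de+\al)-m\al$ is a weight. In both cases $r-l\ge m$.
\end{proof}

\begin{propo}\label{pr:wide}
If $w\ge3$, then $c\le4$.
\end{propo}

\begin{proof}
We may assume that $c\ge2$. Let $\de=(w,s)$ and $\de'=(w,t)$ be weights with
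$[\g_{-\al},\g_\de]=0$ and $[\g_\al,\g_{\de'}]=0$. Let $0\le k\le c-2$ and
$2\le k'\le c$. By Lemma~\ref{le:top}(2),(3) we can apply Lemma~\ref{le:key} to
$\tau=\de-\xi_k$ and $\s=\de'-\xi_{k'}$. The first coordinate of $\tau+\s$ is
$2w-2>w$. Hence $\tau-\s-\al\in S\cup\{0\}$, that is,
\begin{equation}\label{eq:spread}
|s-t+k'-k-1|\le m.
\end{equation}

Let $l,r$ be as in Lemma~\ref{le:top}. If $[\g_\al,\g_{(w,l)}]=0$, take $s=t=l$,
$k=0$, and $k'=c$. Then $c-1\le m$, and $c\le4$ by Lemma~\ref{le:low}(1).
Otherwise $r-l\ge m$ by Lemma~\ref{le:top}(4). Take $s=l$, $t=r$, $k=c-2$, and
$k'=2$. Then \eqref{eq:spread} gives $r-l+c-3\le m$, and hence $c\le3$.
\end{proof}

\begin{propo}\label{pr:two}
Suppose that $w=2$ and $c\ge2$, and let $J=\{j\,|\,(2,j)\in S\}$. Then
$c\in J\subset\{c-1,c,c+1\}$. If $J\ne\{c\}$, then $m\le|J|-1$.
\end{propo}

\begin{proof}
Let $j\in J$. By Lemma~\ref{le:top}(1), $\xi_{j-1}$ and $\xi_{j-c+1}$ are
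weights. Thus $c-1\le j\le c+1$. If $J\ne\{c\}$, then by mirror symmetry we may
assume that $\de=(2,c-1)$ is a weight. Since $\de-\xi_c=(1,-1)$ is not a weight,
Lemma~\ref{le:top}(3) implies that $[\g_\al,\g_\de]\ne0$. Hence $c\in J$, and
Lemma~\ref{le:top}(4) gives the bound on $m$.
\end{proof}

\section{The classification}

\begin{defin}\label{de:list}
We define $16$ subsets of $\ndZ^2$. Each consists of the vectors $\pm(0,j)$ with
$1\le j\le m$, the vectors $\pm(1,j)$ with $0\le j\le c$, and the further vectors
listed below.
\begin{enumerate}
\item[(I)] No further vectors, and $(c,m)$ is one of
\[(1,1),\ (2,1),\ (2,2),\ (3,2),\ (4,3).\]
\item[(II)] The vectors $\pm(2,c)$, and $(c,m)$ is one of
\[(2,2),\ (3,1),\ (3,2),\ (4,2),\ (4,3),\ (5,3),\ (6,4).\]
\item[(III)] The vectors $\pm(2,j)$ with $c-1\le j\le c+1$, where
$c\in\{3,4,5\}$ and $m=2$.
\item[(IV)] The vectors $\pm(2,j)$ with $2\le j\le6$ and $\pm(3,6)$, where
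$(c,m)=(4,3)$.
\end{enumerate}
\end{defin}

\begin{theor}\label{th:narrow}
If some root has width at most two, then $S$ is of type \textup{(I)},
\textup{(II)}, or \textup{(III)} with respect to a suitable base.
\end{theor}

\begin{proof}
Among the roots of width at most two choose $\al$ such that $(c,m)$ is
lexicographically maximal. If $w=1$, then $c-1\le m\le c/2+1$ by
Lemma~\ref{le:low}. This is type (I).

Let $w=2$. Suppose first that $c=1$, and hence $m=1$. If $(2,1)\in S$, then
$c(\be)\ge2$ and $w(\be)\le2$, contrary to the choice of $\al$. Otherwise
$R=\pm\{\al,\xi_0,\xi_1\}$ has the characteristic sequence $(1,1,1)$. Then $S=R$
by Lemma~\ref{le:low}(1), which contradicts $w=2$. Thus $c\ge2$, and
Prop.~\ref{pr:two} applies. Note that the rows of the root $\xi_k$ are the level
sets of the function $(\ell,j)\mapsto j-k\ell$ on $S$.

\emph{Case 1: $J=\{c\}$.} Lemma~\ref{le:low} gives $c-2\le m\le c/2+1$. The
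solutions are the pairs in (II) and the pair $(2,1)$. For the latter, $\xi_1$ has
width one and $c(\xi_1)=m(\xi_1)=2$, contrary to the choice of $\al$.

\emph{Case 2: $J\ne\{c\}$.} Then $m\le2$, and by mirror symmetry we may assume
that $c-1,c\in J$. We show that $3\le c\le5$ and $m=2$. Then $|J|=3$ by
Prop.~\ref{pr:two}, so that $S$ is of type (III).

If $c\le3$, then $|j-\ell|\le2$ for all weights $(\ell,j)$, and so
$w(\xi_1)\le2$. For $c=2$, the row $j-\ell=1$ contains $-(2,1)$, $-\xi_0$, $\al$,
and $\xi_2$. Thus $c(\xi_1)\ge3$, contrary to the choice of $\al$. For $c=3$,
this row contains $-\xi_0$, $\al$, $\xi_2$, and $(2,3)$, and moreover
$2\xi_1\in S$. The choice of $\al$ now implies that $m=2$.

Let $c=4$. If $5\notin J$, then $m\ge2$ by the mirror image of
Lemma~\ref{le:low}(2) for $j=3$. If $5\in J$, then $w(\xi_2)=2$ and $c(\xi_2)=4$.
The top row of $\xi_2$ contains $-\xi_0$ and $\xi_4=-\xi_0+2\xi_2$. It has no
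gaps by Prop.~\ref{pr:two}, and hence it contains $-\xi_0+\xi_2=2\al$.

Finally, if $c\ge5$, then $m\ge c-3$ by Lemma~\ref{le:low}(2) for $j=c-2$. Thus
$c=5$ and $m=2$.
\end{proof}

In the remaining case all $c_i$ are at most $4$ by Prop.~\ref{pr:wide}.
Infinitely many characteristic sequences have this property, so one more argument
is needed. Its last step is the usual removal of entries $1$, see \cite{CC,CH2}.

\begin{propo}\label{pr:small}
Assume that $c_i\le4$ for all $i$. Then the characteristic sequence is
$(3,1,3,1,3,1)$, or $(4,1,3,1,4,1,3,1)$, or
\begin{equation}\label{eq:fan}
(k+1,1,\underbrace{2,\dots,2}_{k},1)
\end{equation}
for some $k\in\{0,1,2,3\}$.
\end{propo}

\begin{proof}
\emph{Step 1. If $c_i\ge3$, then $c_{i-1}=c_{i+1}=1$.}
Let $\al=\ga_i$. By mirror symmetry it suffices to prove that $c(\be)=1$, that
is, $(2,1)\notin S$. Assume the contrary. We have $(2,1)=5\xi_2+3(-\xi_3)$ and
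$(2,1)-\xi_2\notin S$. So $(3,4)\in S$ by Lemma~\ref{le:path}. The weights
$-(2,1)$ and $(3,4)$ lie in the row $j-\ell=1$ of $\xi_1$ and differ by $5\xi_1$.
Hence $c(\xi_1)\ge5$, a contradiction.

\emph{Step 2. If the periodic sequence $(c_i)_{i\in\ndZ}$ contains a segment
$(1,2,\dots,2,1)$ with $k\ge0$ entries $2$, then it is given by \eqref{eq:fan}.}
Let the segment begin with $c_i$. By \eqref{eq:rec},
$\ga_{i+j}=\ga_i-j\ga_{i-1}$ for $0\le j\le k+1$, and
$\ga_{i+k+2}=-\ga_{i-1}$. Hence $n=k+3$ and $c_{i-1}=k+1$. This step uses only
\eqref{eq:rec}. Note also that not all $c_i$ are equal to $2$, since the $\ga_i$
are periodic.

\emph{Step 3.} Assume that there is no segment as in Step~2. By Step~1, entries
$1$ then alternate with entries in $\{3,4\}$. Omit all $\ga_i$ with $c_i=1$. Each
of them is the sum of its neighbors, and so the remaining vectors satisfy
\eqref{eq:rec} with the numbers $c_i-2\in\{1,2\}$. Step~2 applies to this new
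sequence, which is therefore $(1,1,1)$ or $(2,1,2,1)$. This gives the first two
sequences in the claim.
\end{proof}

\begin{theor}\label{th:wide}
If all roots have width at least three, then $S$ is of type \textup{(IV)} with
respect to a suitable base.
\end{theor}

\begin{proof}
By Prop.~\ref{pr:wide} we can apply Prop.~\ref{pr:small}. Choose $\al$ with $c$
maximal. By Lemma~\ref{le:low}(1), a root $\rho$ with $c(\rho)=1,2,3,4$ satisfies
$m(\rho)\le1,2,2,3$, respectively.

For the sequence \eqref{eq:fan}, all roots $\rho\ne\pm\al$ lie in the rows $\pm1$
and have $c(\rho)\le2$. For $(3,1,3,1,3,1)$, the roots in positive rows are
$\xi_0,\dots,\xi_3$ and $(2,3)$, and $c((2,3))=1$. In both cases $w\le2$, which
is excluded.

For $(4,1,3,1,4,1,3,1)$, the roots in positive rows are
\[
\xi_0,\ \xi_1,\ (2,3),\ \xi_2,\ (2,5),\ \xi_3,\ \xi_4,
\]
and their entries in the sequence are $1,3,1,4,1,3,1$. Hence $w\ge3$ forces the
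top row to be $\{3\xi_2\}$. Exchanging the roles of $\al$ and $\xi_2$ gives
$m=3$. Since $(3,5)\notin S$, Lemma~\ref{le:path} for $(3,6)=3\be+6\al$ shows
that $(2,6)\in S$. By mirror symmetry $(2,2)\in S$. Thus all bounds on $m(\rho)$
are attained, and $S$ is of type (IV).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main}]
By Thms.~\ref{th:narrow} and \ref{th:wide}, $S$ is one of the $16$ sets. Their
primitive vectors form the $8$ root systems listed in the appendix. The sets are
pairwise inequivalent, since they differ in the characteristic sequence, in the
cardinality, or in the largest value of $m(\rho)$.

It remains to realize them by Ex.~\ref{ex:kostant}. We number the simple roots as
in \cite{B}. Let $(\Phi;i,k)$ denote the grading in which $\ell$ and $j$ are the
$i$-th and the $k$-th coefficient of a root of $\Phi$. The highest roots of
$E_6$, $E_7$, and $E_8$ are
\[
(1,2,2,3,2,1),\quad(2,2,3,4,3,2,1),\quad(2,3,4,6,5,4,3,2).
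\]

The first set in (I) is the root system $A_2$. For $(E_7;7,k)$ we have $w=1$, and
$c$ and $m$ are the $k$-th coefficients of the highest roots of $E_7$ and $E_6$.
The values $k=1,2,3,4$ give the other sets in (I).

For $(E_8;8,k)$, only the highest root contributes to row $2$. Hence $J=\{c\}$,
and $c$ and $m$ are the $k$-th coefficients of the highest roots of $E_8$ and
$E_7$. The values $k=1,\dots,7$ give the seven sets in (II).

For $(E_8;1,k)$ with $k=6,5,4$ we have $w=2$. Row $0$ comes from a subsystem of
type $D_7$, and so $m=2$. Row $2$ contains the images of the highest roots of
$E_7$ and $E_8$, which differ by $2\al$. By Prop.~\ref{pr:two} we obtain the sets
in (III) with $c=3,4,5$.

Finally, $(2,3,4,6,4,3,2,1)$ and $(1,1,2,3,3,3,2,1)$ are roots of $E_8$. Hence
$(E_8;4,6)$ has the weights $3(2,1)$ and $3(1,1)$. Among the $16$ sets, only (IV)
has two linearly independent elements divisible by $3$.
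\end{proof}

\begin{corol}\label{co:six}
Let $\g$ be an admissible Lie superalgebra of any rank with finitely many
weights. Let $i\ne j$ be such that $\al_i+\al_j$ is a weight. Then the nonzero
projections of the weights to the coordinates $i,j$ form one of the $16$ sets, up
to $\mathrm{GL}_2(\ndZ)$. The $i$-th coordinate of every weight has absolute
value at most $6$.
\end{corol}

\begin{proof}
By Lemma~\ref{le:string}(1),(2), $\g$ stays admissible if we forget one
coordinate of the grading. Forget all coordinates except $i$ and $j$, and apply
Thm.~\ref{th:main}. The resulting set is the projection of a classical root
system $\Phi$. Choose a positive system of $\Phi$ which is mapped into
$\ndN_0\al_i+\ndN_0\al_j$. Then two simple roots are mapped to $\al_i$ and
$\al_j$, and the others to zero. No root of $\Phi$ has a coefficient larger than
$6$.
\end{proof}

\begin{remar}\label{re:cat}
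The proofs use only sums, intersections, brackets, centralizers, and
orthogonality of subspaces. With subobjects in place of subspaces, they apply to
graded Lie algebras with a nondegenerate invariant form in any symmetric tensor
category. Contragredient Lie algebras in such categories were introduced in
\cite{APS}.
\end{remar}

\begin{remar}\label{re:nichols}
Seven of the nine exceptional root systems in \cite{CH1} have rank two. Exactly
two of these belong to admissible Lie superalgebras, namely the one with $8$
positive roots in \cite[Thm.\,5.4(2)]{CH1} and the one in
\cite[Thm.\,6.1(3)]{CH1}. The other five have $12$ or $18$ positive roots. They
include the four root systems in the question of \cite[Rem.\,6.2]{CH1}. The fifth
is the root system of a Nichols algebra of diagonal type
\cite[Rem.\,5.5]{CH1}. So Thm.~\ref{th:main}(2) fails for Nichols algebras, and
this Nichols algebra has no admissible Lie counterpart in any characteristic.
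\end{remar}

\section{Higher braidings}

We recall the construction of \cite{CO}. Let $d$ be even. A \emph{higher
braiding} of order $d$ is given by a character $\chi$ of
$(\ndZ^\theta)^{\otimes d}$ together with a basis of $\ndZ^\theta$. For distinct
basis vectors $\al,\be$ and $k\in\ndZ$ put
\begin{gather*}
u_k=(\be+(k+1)\al)^{\otimes d}-(\be+k\al)^{\otimes d},\\
v_k=\tfrac12(u_k-u_{-1}),\qquad y_k=\tfrac12(u_k+u_{-1}).
\end{gather*}
The Cartan entry of $(\al,\be)$ is $-k$, where $k\in\ndN_0$ is minimal such that
\begin{equation}\label{eq:rosso}
\chi(y_k)=1\qquad\text{or}\qquad\chi(v_k)=1\ne\chi\big(v_k/(k+1)\big).
\end{equation}
For $d=2$ this is the usual condition for braidings of diagonal type. A
reflection keeps $\chi$ and changes the basis according to the Cartan entries.

We only need characters $\chi=\exp\circ f$, where $f$ is a real linear form. They
are defined on all rational tensors, and for them the second alternative in
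\eqref{eq:rosso} never holds.

\begin{theor}\label{th:higher}
Every finite connected root system in the sense of \cite{CH1}, of any rank
$\theta\ge2$, is the root system of a higher braiding.
\end{theor}

\begin{proof}
Let $R\subset\ndZ^\theta$ be the set of roots at an object $a$. By a base we now
mean the image of the standard basis under a morphism with target $a$. Let
$\al,\be$ be distinct members of a base, with Cartan entry $-c$. Then $-\al$ and
$\be+c\al$ belong to a common base. Moreover, $\be+k\al\in R$ for $0\le k\le c$.
Indeed, if $k<c$ and $\be+k\al\in R$, then the root $\be+c\al$ lies strictly
between $\al$ and $\be+k\al$. As in the proof of Lemma~\ref{le:path}, applied to
the roots in $\ndZ\al+\ndZ\be$, the sum of these two vectors is a root.

Let $D$ be the finite set of all such differences $\be-\al$. Its elements are
primitive vectors, and none of them is a root. Hence two elements of $R\cup D$
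are proportional only if they agree up to sign. Let $P$ be a set of
representatives of $R\cup D$ modulo sign. For distinct $x,z\in P$ choose a real
linear form $\lambda_{x,z}$ with $\lambda_{x,z}(x)=1$ and $\lambda_{x,z}(z)=0$.
Then
\[
F=\sum_{x\in P\cap D}\ \prod_{z\in P\setminus\{x\}}\lambda_{x,z}^2
\]
is homogeneous of even degree $d=2|P|-2$. It is $0$ on $R$ and $1$ on $D$. Choose
a linear form $f$ with $f(x^{\otimes d})=F(x)$ for all $x$, and let
$\chi=\exp\circ f$.

For $\al,\be,c$ as above, the vectors $\be-\al$ and
$\be+(c+1)\al=(\be+c\al)-(-\al)$ lie in $D$. Therefore $f(u_{-1})=-1$,
$f(u_k)=0$ for $0\le k<c$, and $f(u_c)=1$. So $c$ is the least solution of
\eqref{eq:rosso}. Thus in every base the Cartan matrix of $\chi$ is that of $R$.
It follows that iterated reflections of $\chi$ produce exactly the bases of $R$,
and hence that the set of real roots of $\chi$ is $R$.
\end{proof}

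\section{Appendix}

The table contains the $16$ sets of weights of Thm.~\ref{th:main}, grouped by
their root systems. The last column gives a grading with this set of weights.

\begin{center}
\begin{tabular}{|l l c c l|}
\hline
characteristic sequence & type & $(c,m)$ & $|S|/2$ & example\\
\hline
$(1,1,1)$ & I & $(1,1)$ & 3 & $(A_2;1,2)$\\
\hline
$(2,1,2,1)$ & I & $(2,1)$ & 4 & $(E_7;7,1)$\\
 & I & $(2,2)$ & 5 & $(E_7;7,2)$\\
 & II & $(2,2)$ & 6 & $(E_8;8,1)$\\
\hline
$(3,1,2,2,1)$ & I & $(3,2)$ & 6 & $(E_7;7,3)$\\
\hline
$(3,1,3,1,3,1)$ & II & $(3,1)$ & 6 & $(E_8;8,7)$\\
 & II & $(3,2)$ & 7 & $(E_8;8,2)$\\
 & III & $(3,2)$ & 9 & $(E_8;1,6)$\\
\hline
$(4,1,2,2,2,1)$ & I & $(4,3)$ & 8 & $(E_7;7,4)$\\
 & II & $(4,2)$ & 8 & $(E_8;8,6)$\\
 & II & $(4,3)$ & 9 & $(E_8;8,3)$\\
\hline
$(4,1,3,1,4,1,3,1)$ & III & $(4,2)$ & 10 & $(E_8;1,5)$\\
 & IV & $(4,3)$ & 14 & $(E_8;4,6)$\\
\hline
$(5,1,2,3,1,3,2,1)$ & II & $(5,3)$ & 10 & $(E_8;8,5)$\\
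 & III & $(5,2)$ & 11 & $(E_8;1,4)$\\
\hline
$(6,1,2,2,2,2,2,1)$ & II & $(6,4)$ & 12 & $(E_8;8,4)$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS} N.~Andruskiewitsch, I.~Heckenberger, and H.-J.~Schneider,
\emph{The Nichols algebra of a semisimple Yetter--Drinfeld module},
Amer. J. Math. \textbf{132} (2010).

\bibitem[APS]{APS} I.~Angiono, J.~Plavnik, and G.~Sanmarco,
\emph{Contragredient Lie algebras in symmetric categories}, preprint (2024).

\bibitem[BGL]{BGL} S.~Bouarroudj, P.~Grozman, and D.~Leites,
\emph{Classification of finite dimensional modular Lie superalgebras with
indecomposable Cartan matrix}, SIGMA \textbf{5} (2009).

\bibitem[B]{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Ch.~4, 5 et 6},
Hermann, Paris, 1968.

\bibitem[CC]{CC} J.~H.~Conway and H.~S.~M.~Coxeter,
\emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973).

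\bibitem[CH1]{CH1} M.~Cuntz and I.~Heckenberger,
\emph{Weyl groupoids with at most three objects},
J. Pure Appl. Algebra \textbf{213} (2009), arXiv:0805.1810.

\bibitem[CH2]{CH2} M.~Cuntz and I.~Heckenberger,
\emph{Weyl groupoids of rank two and continued fractions},
Algebra Number Theory \textbf{3} (2009), arXiv:0807.0124.

\bibitem[CH3]{CH3} M.~Cuntz and I.~Heckenberger,
\emph{Reflection groupoids of rank two and cluster algebras of type $A$},
J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem[CH4]{CH4} M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids},
J. Reine Angew. Math. \textbf{702} (2015), arXiv:1008.5291.

\bibitem[CL]{CL} M.~Cuntz and S.~Lentner,
\emph{A simplicial complex of Nichols algebras},
Math. Z. \textbf{285} (2017), arXiv:1503.08117.

\bibitem[CM]{CM} M.~Cuntz and B.~M\"uhlherr,
\emph{A classification of generalized root systems},
Arch. Math. \textbf{123} (2024).

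\bibitem[CO]{CO} M.~Cuntz and T.~Ohrmann,
\emph{Higher braidings of diagonal type},
SIGMA \textbf{19} (2023), arXiv:2204.05720.

\bibitem[DF]{DF} I.~Dimitrov and R.~Fioresi, \emph{Generalized root systems},
Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).

\bibitem[H]{H} I.~Heckenberger, \emph{Classification of arithmetic root systems},
Adv. Math. \textbf{220} (2009).

\bibitem[HV]{HV} I.~Heckenberger and L.~Vendramin,
\emph{The classification of Nichols algebras over groups with finite root system
of rank two}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[HY]{HY} I.~Heckenberger and H.~Yamane,
\emph{A generalization of Coxeter groups, root systems, and Matsumoto's theorem},
Math. Z. \textbf{259} (2008).

\bibitem[Ka]{Ka} V.~G.~Kac, \emph{Lie superalgebras},
Adv. Math. \textbf{26} (1977).

\bibitem[Ko]{Ko} B.~Kostant,
\emph{Root systems for Levi factors and Borel--de Siebenthal theory},
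Symmetry and Spaces, Progr. Math., vol.~278, Birkh\"auser, 2010.

\bibitem[Z]{Z} E.~I.~Zelmanov, \emph{Lie algebras with a finite grading},
Mat. Sb. \textbf{124} (1984).

\end{thebibliography}

\end{document}
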